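\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\sdepth}{sdepth}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\grade}{grade}
\DeclareMathOperator{\Tor}{Tor}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\mm}{\mathfrak{m}}

\begin{document}

\title[Depth and Stanley depth of symbolic powers]{An elementary proof of the stability of depth and Stanley depth of symbolic powers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $I$ be a squarefree monomial ideal of $S=\KK[x_1,\dots,x_n]$. Seyed Fakhari proved that $\sdepth(I^{(k)})$ and $\sdepth(S/I^{(k)})$, like $\depth(S/I^{(k)})$, are eventually equal to their minimum values, and he bounded the exponent at which this happens. We derive all three statements from one computation with the map $a\mapsto qa$ on exponent vectors. We also prove that the limit depth is $n-\ell_s(I)$, where $\ell_s(I)$ is the symbolic analytic spread, by writing down a free resolution of $I^{(k)}$ of length $\ell_s(I)-1$. Neither local cohomology nor the Cohen--Macaulay property of normal semigroup rings is used.
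\end{abstract}

\maketitle

\section{Introduction}

Throughout, $S=\KK[x_1,\dots,x_n]$ is a polynomial ring over an arbitrary field, $\mm=(x_1,\dots,x_n)$, and $I$ is a nonzero proper squarefree monomial ideal of $S$. The symbolic powers $I^{(k)}$ form the symbolic Rees ring $R=\bigoplus_{k\geq 0}I^{(k)}T^k\subseteq S[T]$, and $\ell_s(I)=\dim R/\mm R$ is the \emph{symbolic analytic spread} of $I$.

Varbaro \cite[Proposition 2.4]{v} showed that the least value of $\depth(S/I^{(k)})$ is $n-\ell_s(I)$. Hoa, Kimura, Terai and Trung \cite{hktt} showed that this value is taken for all large $k$. An inequality comparing the depths of different symbolic powers was found by Monta\~no and N\'u\~nez-Betancourt \cite{mn}, and independently by Nguyen and Trung \cite{nt}. Seyed Fakhari \cite{sf} reproved these results and established that the Stanley depth stabilizes in the same way. Lewis \cite{l} later obtained stabilization for rational powers. The purpose of this paper is to give a simpler proof of the following theorem.

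\begin{thm}\label{main}
Let $f(k)$ be any one of $\depth(S/I^{(k)})$, $\sdepth(S/I^{(k)})$ and $\sdepth(I^{(k)})$, for $k\geq1$.
\begin{itemize}
\item[(i)] $f(N)\leq f(\lceil N/q\rceil)$ for all integers $N,q\geq 1$.
\item[(ii)] If $t$ is the first exponent at which $f$ is minimal, then $f(N)=f(t)$ for all $N\geq (t-1)^2+1$. In particular, $f$ converges to its minimum.
\item[(iii)] $\lim_{k\to\infty}\depth(S/I^{(k)})=n-\ell_s(I)$.
\end{itemize}
\end{thm}

This contains Theorems 3.3, 3.6, 4.2, 4.4 and Corollary 4.5 of \cite{sf}, in the numbering of the December 2018 preprint. Indeed, for $N=km+j$ and $q=k+1$, the hypothesis $m-k\leq j\leq m$ used there says that $\lceil N/q\rceil=m$. The bound $\max\{1,t^2-t\}$ given there for the indices of stability is at least $(t-1)^2+1$. For depth, the latter bound is due to Nguyen and Trung \cite{nt}. We do not discuss the application to matroids in \cite{sf}.

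For (i) and (ii) we use the map $u\mapsto u^q$ on monomials, as do \cite{mn,nt,sf0,sf}. In those papers its effect on depth is measured by local cohomology, through a splitting \cite{mn} or through Takayama's formula \cite{nt,sf}. Its effect on Stanley depth comes from a separate comparison theorem \cite[Theorem 2.1]{sf0}. We replace all of these by an explicit formula for the preimage of a Stanley space (Lemma \ref{root}). The formula applies equally to the summands of a free resolution and to those of a Stanley decomposition. Pulling back along order-preserving maps is itself a known technique; see \cite{eo} for resolutions and \cite{ikm} for Stanley depth.

The main change is in (iii). The proofs in \cite{v,sf} rest on the Cohen--Macaulay property of $R$ or of a Veronese subring, and so on Hochster's theorem on normal semigroup rings \cite{ho}. We replace that theorem by the observation that a point of the symbolic polyhedron can be moved continuously to a minimal point, by lowering its coordinates one at a time (Lemma \ref{retract}). It follows that the set of minimal points supports a free resolution of every symbolic power (Proposition \ref{res}).

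The resolution is cellular in the sense of Bayer and Sturmfels \cite{bs}. Engstr\"om and Nor\'en \cite{en} cut Newton polytopes along the integer grid to resolve powers of certain ideals. Labeling cells by rounding up comes from Hanlon, Hicks and Lazarev \cite{hhl} and from Berkesch, Cranton Heller, Smith and Yang \cite{bcsy}, who use it to reprove Hochster's theorem. Those constructions subdivide a convex set. The set used here is usually not convex, and the retraction is what makes up for this. The contractibility of such sets goes back to Peleg \cite{p}; in our case an explicit formula suffices.

\section{Preliminaries}

We write $[n]=\{1,\dots,n\}$ and $\NN=\{0,1,2,\dots\}$. Vectors are compared and rounded coordinatewise. Let the minimal primes of $I$ be $(x_i: i\in C_j)$ for $j=1,\dots,r$, and put
$$\nu(a)=\min_{1\leq j\leq r}\ \sum_{i\in C_j}a_i \qquad (a\in\RR^n).$$
Since $I^{(k)}$ is the intersection of the $k$-th powers of these primes, the monomials $x^a$ in $I^{(k)}$ are those whose exponents lie in
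$$E_k=\{a\in\NN^n:\nu(a)\geq k\}.$$

For $Z\subseteq[n]$, let $\NN^Z$ be the set of vectors of $\NN^n$ that vanish outside $Z$. Thus $b+\NN^Z$ is the set of exponents of the Stanley space $x^b\KK[x_i:i\in Z]$. A \emph{Stanley decomposition} of $I^{(k)}$, respectively of $S/I^{(k)}$, is a partition of $E_k$, respectively of $\NN^n\setminus E_k$, into finitely many sets $b+\NN^Z$. The \emph{Stanley depth} is the largest $s$ for which there is such a partition with $|Z|\geq s$ for every part.

Apart from cellular homology, we need four textbook facts, all of which can be found in \cite{bh}. The last three are used only for Theorem \ref{main}(iii).
\begin{itemize}
\item[(A)] The Auslander--Buchsbaum formula: $\depth(S/J)=n-1-\pd J$ for a nonzero proper homogeneous ideal $J$.
\item[(B)] Gordan's lemma: the lattice points of a rational polyhedral cone form a finitely generated monoid. Hence $R$ is a finitely generated $\KK$-algebra. Its fraction field is $\KK(x_1,\dots,x_n,T)$, so $\dim R=n+1$.
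\item[(C)] The Hilbert function of a finitely generated positively graded $\KK$-algebra of dimension $\ell$ is $O(k^{\ell-1})$.
\item[(D)] Let $y_1,\dots,y_n$ generate a proper ideal $J$ of a Noetherian ring $A$, and let $p$ be the largest index for which the Koszul homology $H_p(y_1,\dots,y_n;A)$ is nonzero. Then $n-p=\grade J\leq\operatorname{ht}J$.
\end{itemize}

\section{Depth of symbolic powers}

We begin with the computation behind parts (i) and (ii) of Theorem \ref{main}. Its first half restates \cite[Lemma 3.2]{sf}.

\begin{lem}\label{root}
Let $N,q\geq1$, and define $\varphi:\NN^n\to\NN^n$ by $\varphi(a)=qa$.
\begin{itemize}
\item[(i)] $\varphi^{-1}(E_N)=E_{\lceil N/q\rceil}$.
\item[(ii)] For $b\in\NN^n$ and $Z\subseteq[n]$, the set $\varphi^{-1}(b+\NN^Z)$ equals $\lceil b/q\rceil+\NN^Z$ if $q$ divides $b_i$ for all $i\notin Z$, and is empty otherwise.
\end{itemize}
\end{lem}

\begin{proof}
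For integers $y$ and $z$, we have $qy\geq z$ if and only if $y\geq\lceil z/q\rceil$. This gives (i), because $\nu(qa)=q\nu(a)$. It also gives (ii), because $qa\in b+\NN^Z$ means that $qa_i\geq b_i$ for $i\in Z$ and $qa_i=b_i$ for $i\notin Z$.
\end{proof}

The case $Z=[n]$ of the lemma yields the comparison of depths.

\begin{thm}[\cite{mn,nt}]\label{depcomp}
For all $N,q\geq1$, we have
$$\depth(S/I^{(N)})\leq\depth(S/I^{(\lceil N/q\rceil)}).$$
\end{thm}

\begin{proof}
For a $\ZZ^n$-graded $S$-module $M$, let $V(M)$ be the module with $V(M)_a=M_{qa}$, on which $x_i$ acts as $x_i^q$ does on $M$. The functor $V$ is exact and additive. It takes a monomial ideal with exponent set $E$ to the one with exponent set $\varphi^{-1}(E)$. By Lemma \ref{root}, it therefore takes $I^{(N)}$ to $I^{(\lceil N/q\rceil)}$, and the free module $x^bS$ to the free module $x^{\lceil b/q\rceil}S$. So $V$ turns a minimal $\ZZ^n$-graded free resolution of $I^{(N)}$ into a free resolution of $I^{(\lceil N/q\rceil)}$ of the same length. Now apply (A).
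\end{proof}

An inequality of this form forces stabilization. The arithmetic is the same as in \cite{nt}.

\begin{lem}\label{stab}
Let $f:\{1,2,\dots\}\to\NN$ satisfy $f(N)\leq f(\lceil N/q\rceil)$ for all $N,q\geq1$. If $f$ is minimal at $t$, then $f(N)=f(t)$ for all $N>(t-1)^2$.
\end{lem}

\begin{proof}
Choose $q$ with $(q-1)t<N\leq qt$. The number $q(t-1)$ is at most $(t-1)^2$ if $q<t$, and at most $(q-1)t$ if $q\geq t$. In both cases $q(t-1)<N\leq qt$. Hence $\lceil N/q\rceil=t$ and $f(N)\leq f(t)$.
\end{proof}

To identify the limit depth, consider the symbolic polyhedron \cite{cehh}
$$P=\Big\{a\in\RR^n: a_i\geq0 \text{ for all } i,\ \sum_{i\in C_j}a_i\geq1\text{ for all } j\Big\}.$$
For $k\geq1$ we have $E_k=kP\cap\ZZ^n$. Let $X$ be the set of minimal points of $P$ in the coordinatewise order.

\begin{lem}\label{retract}
The set $X$ is a union of bounded faces of $P$. There is a continuous map $\rho:P\to X$ such that $\rho(a)\leq a$ for all $a\in P$. In particular, $\rho$ is the identity on $X$.
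\end{lem}

\begin{proof}
Call $i$ \emph{blocked} at $a\in P$ if $a_i$ occurs in a defining inequality of $P$ that is an equality at $a$. In that case every point $a'\leq a$ of $P$ satisfies the same equality, so $a'_i=a_i$ and $i$ is blocked at $a'$. If $i$ is not blocked, then $a_i$ can be lowered slightly without leaving $P$. Thus $a\in X$ if and only if every $i$ is blocked at $a$. This condition forces $a\in[0,1]^n$, and it passes to every point of the smallest face containing $a$. The first assertion follows.

Let $\rho_i:P\to P$ lower the $i$-th coordinate as far as possible, that is, replace $a_i$ by
$$\max\Big(\{0\}\cup\Big\{1-\sum_{l\in C_j\setminus\{i\}}a_l \ :\ C_j\ni i\Big\}\Big).$$
This map is continuous. The index $i$ is blocked at $\rho_i(a)$, and it stays blocked when further coordinates are lowered. So $\rho=\rho_n\circ\cdots\circ\rho_1$ has the required properties.
\end{proof}

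Let $d$ be the largest dimension of a face of $P$ contained in $X$.

\begin{prop}\label{res}
For every $k\geq1$, the ideal $I^{(k)}$ has a free resolution of length $d$.
\end{prop}

\begin{proof}
Intersect the faces of $kP$ that lie in $kX$ with the unit cubes of the integer grid. The resulting polytopes and their faces make $kX$ a finite polytopal complex of dimension $d$. Label each cell $\sigma$ by the least vector $b_\sigma\in\NN^n$ that is $\geq$ every point of $\sigma$. For $b\in\ZZ^n$, the cells with $b_\sigma\leq b$ form a subcomplex, whose union is
$$Y_b=\{a\in kX: a\leq b\}.$$
Indeed, each $a\in Y_b$ lies in the unit cube with top corner $\lceil a\rceil\leq b$.

Orient the cells and write $[\sigma:\tau]$ for the incidence numbers. Let $F_i$ be the free $S$-module with a generator $e_\sigma$ of degree $b_\sigma$ for each $i$-cell $\sigma$. Define
$$0\to F_d\to\cdots\to F_0\to I^{(k)}\to0$$
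by $e_\sigma\mapsto\sum_\tau[\sigma:\tau]\,x^{b_\sigma-b_\tau}e_\tau$, summed over the facets $\tau$ of $\sigma$, and by $e_v\mapsto x^{b_v}$ for a vertex $v$. Here $x^{b_v}\in I^{(k)}$ because $b_v\geq v\in kP$.

We check exactness in each degree $b\in\ZZ^n$. If $b\notin kP$, then $Y_b$ is empty and all terms vanish in degree $b$. If $b\in kP$, the degree $b$ part is the augmented cellular chain complex of $Y_b$ over $\KK$. By Lemma \ref{retract}, the map $a\mapsto k\rho(a/k)$ retracts the nonempty convex set $\{a\in kP:a\leq b\}$ onto $Y_b$. Hence the reduced homology of $Y_b$ vanishes.
\end{proof}

We can now finish the case of depth. The two remaining estimates are standard: a count of generators, as in \cite{v}, and the argument for Burch's inequality \cite{b}.

\begin{thm}\label{depth}
Let $t$ be the first exponent at which $\depth(S/I^{(k)})$ is minimal. Then, for all $N>(t-1)^2$,
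$$\depth(S/I^{(N)})=\min_k\depth(S/I^{(k)})=n-\ell_s(I).$$
\end{thm}

\begin{proof}
The first equality follows from Theorem \ref{depcomp} and Lemma \ref{stab}. Put $p=\max_k\pd I^{(k)}$. By (A), the second equality says that $p=\ell_s(I)-1$. We show that
$$p\leq d\leq\ell_s(I)-1\leq p.$$
The first inequality is Proposition \ref{res}.

Since $P$ is rational, some dilate $cX$, with $c$ a positive integer, contains a $d$-simplex with integer vertices. So $ckX$ contains at least $\binom{k+d}{d}$ lattice points. Each is the exponent of a minimal generator of $I^{(ck)}$, and therefore
$$\dim_\KK(R/\mm R)_{ck}\geq\binom{k+d}{d}.$$
By (B) and (C), we get $d\leq\ell_s(I)-1$.

Finally, $H_i(x_1,\dots,x_n;R)=\bigoplus_{k\geq0}\Tor_i^S(\KK,I^{(k)})$, and the largest $i$ for which this is nonzero is $p$. By (B) and (D),
$$\ell_s(I)\leq\dim R-\operatorname{ht}\mm R\leq(n+1)-(n-p)=p+1.\qedhere$$
\end{proof}

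The proof also recovers the formula $\ell_s(I)=d+1$ of H\`a and Nguyen \cite{hn}.

\section{Stanley depth of symbolic powers}

This section uses only Lemmas \ref{root} and \ref{stab}.

\begin{thm}\label{sdcomp}
For all $N,q\geq1$, with $m=\lceil N/q\rceil$, we have
$$\sdepth(I^{(N)})\leq\sdepth(I^{(m)})\qquad\text{and}\qquad\sdepth(S/I^{(N)})\leq\sdepth(S/I^{(m)}).$$
\end{thm}

\begin{proof}
Take a partition of $E_N$ into finitely many sets $b+\NN^Z$, and pass to preimages under $a\mapsto qa$. By Lemma \ref{root}, the nonempty preimages partition $E_m$, and each has the form $\lceil b/q\rceil+\NN^Z$ with the same $Z$. This proves the first inequality. The same argument for $\NN^n\setminus E_N$, whose preimage is $\NN^n\setminus E_m$, proves the second.
\end{proof}

Stabilization follows at once, and this completes the proof of Theorem \ref{main}.

\begin{thm}\label{sdmain}
Each of the sequences $\{\sdepth(I^{(k)})\}_{k\geq1}$ and $\{\sdepth(S/I^{(k)})\}_{k\geq1}$ converges to its minimum. If the minimum is first attained at $t$, then the sequence is constant from $(t-1)^2+1$ on.
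\end{thm}

\begin{proof}
By Theorem \ref{sdcomp}, Lemma \ref{stab} applies to both sequences.
\end{proof}

\end{document}
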